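\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\def\Fq{\mathbb{F}_q}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathcal{P}}
\def\XX{\mathcal{X}}
\def\nn{\mathfrak{n}}
\def\Wt{\widetilde{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Skew profiles and positivity]{Skew profiles of linear operators,\\ $q$-Whittaker functions and positivity}
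\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ram and Schlosser counted the subspaces with a prescribed profile under a diagonal operator over $\Fq$ by a positive sum over tableaux. Ram then gave a formula, with signs, for every operator. We extend both results from partitions to skew diagrams. The objects counted are flags with $TV_j\subseteq V_{j+1}$ on whose quotients $T$ induces maps of prescribed ranks, and the answer for every $T$ is given by skew dual $q$-Whittaker functions. As a special case we obtain the joint distribution of the dimensions of the spaces $W+\cdots+T^jW$ and $W\cap\cdots\cap T^{-j}W$. We also carry positivity beyond diagonal operators. The counting polynomials have nonnegative coefficients in $q-1$ for all triangularizable, all semisimple and all cyclic operators. For an arbitrary operator the same holds after multiplication by a product of $q$-factorials.
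\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, $T$ is a linear operator on a vector space $V$ of dimension $n$ over $\Fq$, and $t$ is an indeterminate. We write $[m]_t=1+t+\cdots+t^{m-1}$, $[m]_t!=[1]_t\cdots[m]_t$ and $(t;t)_m=(1-t)\cdots(1-t^m)$.

\begin{definition}
A subspace $W\subseteq V$ has \emph{profile} $\mu$ and \emph{coprofile} $\lambda$ if, for all $j\geq1$,
\begin{align*}
\dim(W+TW+\cdots+T^{j-1}W)&=\mu_1+\cdots+\mu_j,\\
\codim(W\cap T^{-1}W\cap\cdots\cap T^{-(j-1)}W)&=\lambda_1+\cdots+\lambda_j.
\end{align*}
\end{definition}

Both sequences are partitions. Their conjugates are known in control theory as controllability and observability indices. Bender, Coley, Robbins and Rumsey \cite{BCRR} asked for the number $\sigma(\mu,T)$ of subspaces with profile $\mu$. Ram and Schlosser answered the question for diagonal operators.

\begin{theorem}[\cite{RS}]\label{thm:RS}
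If $\Delta$ is diagonalizable and its eigenspaces have dimensions $\nu_1,\nu_2,\ldots$, then
\[
\sigma(\mu,\Delta)=(q-1)^{\sum_{j\geq2}\mu_j}q^{\sum_{j\geq2}\binom{\mu_j}{2}}b_{\mu\nu}(q)
\]
for a polynomial $b_{\mu\nu}\in\NN[t]$ that depends only on $\mu$ and $\nu$.
\end{theorem}

Ram then treated all operators. Let $F_T$ be the symmetric function in which the coefficient of $x_1^{d_1}x_2^{d_2}\cdots$ is the number of flags of $T$-invariant subspaces with quotients of dimensions $d_1,d_2,\ldots$. Let $W_\mu=P_\mu(x;t,0)$ be the $q$-Whittaker functions and let $\Wt_\mu$ be the dual basis for the Hall scalar product. In a scalar product with $F_T$ we always set $t=q$.

\begin{theorem}[\cite{Ram1}]\label{thm:Ram}
For every $T$,
\[
\sigma(\mu,T)=(-1)^{\sum_{j\geq2}\mu_j}q^{\sum_{j\geq2}\binom{\mu_j}{2}}\langle F_T,\Wt_\mu h_{n-|\mu|}\rangle.
\]
\end{theorem}

By duality, this also counts subspaces by coprofile. A recent refinement \cite{Ram2} records, in addition, the operator induced on the largest invariant subspace of $W$. These results do not give the joint distribution of profile and coprofile, and Theorem \ref{thm:Ram} does not retain the positivity of Theorem \ref{thm:RS}. We address both points by working with the following objects.

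\begin{definition}
A \emph{$T$-flag} is a chain of subspaces $0=V_0\subseteq V_1\subseteq\cdots\subseteq V_\ell=V$ with $TV_j\subseteq V_{j+1}$ for $j<\ell$. Let $T_j:V_j/V_{j-1}\to V_{j+1}/V_j$ be the map induced by $T$. The \emph{shape} of the flag is the pair $D=(d,r)$, where
\[
d_j=\dim V_j/V_{j-1}\quad(1\leq j\leq\ell),\qquad r_j=\rank T_j\quad(1\leq j<\ell).
\]
We denote by $\sigma(D,T)$ the number of $T$-flags of shape $D$.
\end{definition}

Any pair of integer sequences with $0\leq r_j\leq\min(d_j,d_{j+1})$ will be called a shape. Put $a_j=d_{j+1}-r_j$. We identify $D$ with the skew diagram $\alpha/\gamma$ given by
\[
\gamma_j=a_j+\cdots+a_{\ell-1},\qquad \alpha_j=\gamma_j+d_j\qquad(1\leq j\leq \ell).
\]
Row $j$ of this diagram has $d_j$ cells, and it overlaps row $j+1$ in $r_j$ columns. The diagram is a partition $\mu$ exactly when every $T_j$ is surjective. The flag is then determined by $V_1$, which has profile $\mu$, so the two uses of $\sigma$ agree for $\mu\vdash n$. A profile with $|\mu|<n$ corresponds to the diagram $\mu$ followed by a row of length $n-|\mu|$ with overlap zero.

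\begin{problem}\label{prob:main}
Determine $\sigma(D,T)$ for every shape $D$ and every operator $T$.
\end{problem}

In different notation, these flags were introduced by Chen and Tseng \cite{CT}. They found a recursion for $\sigma(D,T)$ and solved it when the characteristic polynomial of $T$ is irreducible. The recursion was extended to all operators by Aggarwal and Ram \cite{AR}. The sum of $\sigma(D,T)$ over $r$ counts the points of a Hessenberg variety of partial flags, and such counts are the subject of \cite{ANR}. To our knowledge, no closed solution of Problem \ref{prob:main} has been given.

Define $\Wt_{\alpha/\gamma}$ by $\langle G,\Wt_{\alpha/\gamma}\rangle=\langle GW_\gamma,\Wt_\alpha\rangle$ for all symmetric functions $G$. With $|r|=\sum_jr_j$, set
\[
\Psi_D=\frac{(-1)^{|r|}\,t^{\sum_j\binom{r_j}{2}}}{\prod_{j<\ell}(t;t)_{a_j}}\,\Wt_{\alpha/\gamma},\qquad
\Phi_D=\sum_{c}\Big(\prod_{j<\ell}\frac{t^{c_j}}{(t;t)_{c_j}}\Big)\Psi_{(d,r+c)}.
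\]
The sum runs over all $c\in\NN^{\ell-1}$ for which $(d,r+c)$ is a shape. We call $D$ \emph{tight} if $r_j=\min(d_j,d_{j+1})$ for all $j$. In that case $\Phi_D=\Psi_D$.

\begin{theorem}\label{thm:formula}
For every operator $T$ and every shape $D$ of size $n$, we have $\sigma(D,T)=\langle F_T,\Phi_D\rangle$.
\end{theorem}

Straight shapes give Theorem \ref{thm:Ram}. Tight shapes whose rows first increase and then decrease in length give the joint distribution of profile and coprofile (Corollary \ref{cor:twosided}). For diagonal operators, Theorem \ref{thm:RS} extends without any change of form.

\begin{theorem}\label{thm:diagonal}
If $\Delta$ is diagonalizable and its eigenspaces have dimensions $\nu_1,\nu_2,\ldots$, then
\[
\sigma(D,\Delta)=(q-1)^{|r|}q^{\sum_j\binom{r_j}{2}}b_{D\nu}(q),
\]
where $b_{D\nu}\in\NN[t]$ is the sum \eqref{eq:b} over semistandard tableaux of shape $D$ and content $\nu$. The constant term of $b_{D\nu}$ is the skew Kostka number $K_{D\nu}$.
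\end{theorem}

For general operators a factorization of this kind is impossible (Example \ref{eg:negative}), and we look for positivity in the semiring
\[
\PP=\NN[t-1].
\]
Suppose that the primary components of $V$ belong to irreducible polynomials $f_i$ of degrees $s_i$, with elementary divisors $f_i^{\kappa^i_1},f_i^{\kappa^i_2},\ldots$. The multiset $\tau=\{(s_i,\kappa^i)\}$ is the \emph{type} of $T$. We will see that $\sigma(D,T)=\sigma_{D\tau}(q)$ for a polynomial $\sigma_{D\tau}\in\ZZ[t]$.

\begin{theorem}\label{thm:positive}
Let $D$ be a shape and let $\tau$ be a type of the same size.
\begin{enumerate}
\item Suppose that, for each $(s,\kappa)\in\tau$ with $s>1$, the partition $\kappa$ is a single row or a single column. Then $\sigma_{D\tau}\in\PP$. This covers every triangularizable, every semisimple and every cyclic operator.
\item For every $\tau$, we have $[d_1]_t!\cdots[d_\ell]_t!\,\sigma_{D\tau}\in\PP$. In particular, $\sigma_{D\tau}$ is either zero or positive at every real $t>1$.
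\end{enumerate}
\end{theorem}

Theorem \ref{thm:positive} appears to be new even for straight shapes. Part (1) is not a formal consequence of part (2), because $\PP$ is not closed under exact division by $t+1$; consider $(t-1)^3+8$. We have not been able to remove the hypothesis in (1). We do reduce the question to rectangular shapes (Theorem \ref{thm:rectangles} and Problem \ref{prob:open}).

Several ideas below come from earlier work. Linearizing in $F_T$ and then testing on diagonal operators is the strategy of \cite{Ram1}. The map $X\mapsto T'X-XT''$ of Section \ref{sec:extensions} is the basic tool of \cite{RS}. Two facts used in that section have counterparts in Oblomkov's work on plane branches \cite{Ob}: generation removes the obstruction to lifting, and the flags over a generating subspace depend only on its profile. Positivity in $q-1$ is familiar from the work of Deodhar \cite{De}, Geck and Pfeiffer \cite{GP} and Maley \cite{Mal}, and our expansions of $\Phi_D$ are analogous to the class polynomial expansions of \cite{GP}. The appearance of skew functions is suggested by Hecke modifications on the projective line \cite{BK,AM}, which we do not use.

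Section \ref{sec:flags} collects the basic properties of $T$-flags. Theorem \ref{thm:diagonal} is proved in Section \ref{sec:diagonal} and Theorem \ref{thm:formula} in Section \ref{sec:whittaker}. In Section \ref{sec:extensions} we derive recursions with coefficients in $\PP$. These are applied in Section \ref{sec:positivity} to prove Theorem \ref{thm:positive} and an existence criterion.

\section{Flags with a given shape}\label{sec:flags}
In this section we show that $\sigma(D,T)$ depends linearly on $F_T$. For symmetric functions we follow Macdonald \cite{Mac}.

If $T$ has type $\tau=\{(s_i,\kappa^i)\}$, then by \cite[Prop.\ 2.11]{Ram1} the function $F_T$ is the value at $t=q$ of
\[
F_\tau=\prod_i\widetilde H_{\kappa^i}(x_1^{s_i},x_2^{s_i},\ldots;t^{s_i}).
\]
Here $\widetilde H_\kappa$ is the modified Hall--Littlewood function, whose monomial coefficients lie in $\ZZ[t]$. We have $\widetilde H_{(m)}=h_m$ and $\widetilde H_{(1^m)}=W_{(m)}$. Every type occurs over $\Fq$ for all large $q$. The definition of $F_T$ gives
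\begin{equation}\label{eq:coproduct}
\langle F_T,GG'\rangle=\sum_U\langle F_{T_U},G\rangle\langle F_{T_{V/U}},G'\rangle,
\end{equation}
where $U$ runs over the invariant subspaces and $T_U,T_{V/U}$ are the induced operators.

\begin{lemma}\label{lem:basic}
The number $\sigma(D,T)$ is unchanged if an empty first row is deleted from $D$, or if $D$ is rotated through $180^\circ$. If $D$ consists of $D_1$ above $D_2$ with overlap zero, then
\[
\sigma(D,T)=\sum_U\sigma(D_1,T_U)\,\sigma(D_2,T_{V/U}).
\]
\end{lemma}
\begin{proof}
The first claim is clear. The annihilators of the members of a $T$-flag form a $T^*$-flag of the rotated shape, and $T^*$ is similar to $T$. Finally, $r_j=0$ if and only if $V_j$ is invariant.
\end{proof}

The next result is the recursion of \cite{CT,AR}. We include the short proof.

\begin{proposition}\label{prop:linear}
For each shape $D$ there is a $\ZZ[t]$-linear combination $G_D$ of the functions $h_\lambda$ such that $\sigma(D,T)=\langle F_T,G_D\rangle$ for all $q$ and all $T$.
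\end{proposition}
\begin{proof}
Fix $\ell$ and induct on the pair $(\sum_j\dim V_j,\,|r|)$, ordered lexicographically. If $r=0$, take $G_D=h_{d_1}\cdots h_{d_\ell}$.

Otherwise, count the pairs of flags $V'_\bullet,V_\bullet$ that satisfy
\[
V_{j-1}\subseteq V'_j\subseteq V_j,\quad TV'_j\subseteq V_j,\quad \dim V_j/V_{j-1}=d_j,\quad \dim V_j/V_j'=r_j,
\]
where $r_0=r_\ell=0$. Both flags are $T$-flags, and $V'_\bullet$ has row lengths $d'_j=d_j-r_j+r_{j-1}$. Given $V_\bullet$, we choose $V'_j/V_{j-1}$ inside $\ker T_j$. Given $V'_\bullet$, we choose $V_j$ between $V'_j+TV'_j$ and $V'_{j+1}$. Hence
\[
\sum_{r'\leq r}\sigma((d,r'),T)\prod_j\qb{d_j-r'_j}{d_j-r_j}_q=\sum_{r'\leq r}\sigma((d',r'),T)\prod_j\qb{d'_{j+1}-r'_j}{r_j-r'_j}_q.
\]
The shape $D$ occurs on the left with coefficient one, and all other shapes precede it.
\end{proof}

We also need the solution for \emph{simple} operators, those with irreducible characteristic polynomial. Delete any empty rows at the bottom of a nonempty shape $D$. If all remaining overlaps are positive, put
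\[
\pi_D(t)=\prod_{j}t^{r_j(r_j-1)}\qb{d_j}{r_j}_t\qb{d_{j+1}-1}{r_j-1}_t\in\NN[t].
\]
Otherwise put $\pi_D=0$.

\begin{theorem}[Chen and Tseng {\cite[Thm.\ 3.3]{CT}}]\label{thm:CT}
If $T$ is simple and $d_1>0$, then $\sigma(D,T)=\pi_D(q)\,[n]_q/[d_1]_q$.
\end{theorem}

To obtain this form, substitute $a_{\ell-j,1}=\dim V_j$ and $a_{\ell-j,2}=\dim V_j-r_j$ in their formula and cancel the telescoping factors. The case $\pi_D=0$ holds because $T$ has no proper nonzero invariant subspace.

\section{Diagonal operators and rook theory}\label{sec:diagonal}
In this section we prove Theorem \ref{thm:diagonal} by counting matrices on Ferrers boards.

A \emph{row filling} $S$ of content $\nu$ assigns to row $j$ a weakly increasing word of length $d_j$, so that the letter $i$ is used $\nu_i$ times in all. The notion does not involve $r$. If $i$ occurs $m_{ij}$ times in row $j$, put
\[
s_t(S)=\prod_i\qb{\nu_i}{m_{i1},\ldots,m_{i\ell}}_t.
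\]
Let rows $j$ and $j+1$ contain the words $u_1\cdots u_{d_j}$ and $w_1\cdots w_e$, where $e=d_{j+1}$. They define a Ferrers board
\[
B=B_j(S)=\{(y,x):u_x<w_y\}.
\]
Its row lengths $z_y=\#\{x:u_x<w_y\}$ weakly increase with $y$. Let $M_\rho(B)$ be the number of $e\times d_j$ matrices of rank $\rho$ over $\Fq$ that are supported on $B$.

\begin{proposition}\label{prop:boards}
With $\Delta$ as in Theorem \ref{thm:diagonal},
\[
\sigma(D,\Delta)=\sum_Ss_q(S)\prod_{j<\ell}M_{r_j}(B_j(S)),
\]
where $S$ runs over the row fillings of content $\nu$.
\end{proposition}
\begin{proof}
Let $E_1,E_2,\ldots$ be the eigenspaces. Put $\nn=\bigoplus_{i<i'}\Hom(E_i,E_{i'})$, and let $N$ be the group $1+\nn$. By Gaussian elimination, each $N$-orbit of flags with steps $d$ contains exactly one direct sum of flags in the $E_i$. There are $s_q(S)$ such sums in which the flag in $E_i$ has steps $m_{i1},\ldots,m_{i\ell}$ for each $i$.

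Fix one of them, $V_\bullet$, and let $\nn_i=\{Y\in\nn:YV_j\subseteq V_{j+i}\text{ for all }j\}$. The stabilizer of $V_\bullet$ in $N$ is $1+\nn_0$. The centralizer of $\Delta$ in $N$ is trivial, so $g\mapsto Y=g^{-1}\Delta g-\Delta$ is a bijection from $N$ to $\nn$.

Since $\Delta$ preserves $V_\bullet$, the flag $gV_\bullet$ is a $\Delta$-flag if and only if $Y\in\nn_1$. Its overlaps are then the ranks of the maps $V_j/V_{j-1}\to V_{j+1}/V_j$ induced by $Y$. These maps identify $\nn_1/\nn_0$ with the space of tuples of matrices supported on the boards $B_j(S)$. So $|\nn_0|\prod_jM_{r_j}(B_j(S))$ elements $g$ give shape $D$, and each flag arises from $|\nn_0|$ of them.
\end{proof}

Up to normalization, the numbers $M_\rho(B)$ are the $q$-rook numbers of Garsia and Remmel \cite{GR}, as shown by Haglund \cite{Ha}. We use the following form, with $[m]_t=0$ for $m\leq0$:
\[
R_\rho(B)=\sum_{1\leq y_1<\cdots<y_\rho\leq e}\ \prod_{i=1}^\rho t^{e-\rho+i-y_i}[z_{y_i}-i+1]_t.
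\]
Define
\begin{equation}\label{eq:b}
b_{D\nu}(t)=\sum_Ss_t(S)\prod_{j<\ell}R_{r_j}(B_j(S)),
\end{equation}
where $S$ runs over the semistandard tableaux of shape $D$ and content $\nu$. For a straight shape each $R_{r_j}$ is a single product, and \eqref{eq:b} is the tableau formula of \cite{RS}.

\begin{proof}[Proof of Theorem \ref{thm:diagonal}]
Build a matrix on $B$ one row at a time. Suppose that the rank increases exactly at the rows $y_1<\cdots<y_\rho$. Row $y_i$ can then be chosen in $q^{z_{y_i}}-q^{i-1}$ ways, and any other row $y$ in $q^{\#\{i:y_i<y\}}$ ways. Thus
\[
M_\rho(B)=(q-1)^\rho q^{\binom\rho2}R_\rho(B)|_{t=q}.
\]

Two rows with overlap $\rho$ are column-strict if and only if $u_i<w_{e-\rho+i}$ for $1\leq i\leq\rho$, that is, $z_{e-\rho+i}\geq i$. If this fails, then $R_\rho(B)=0$, because $y_i\leq e-\rho+i$. If it holds, then $R_\rho(B)$ has constant term one, coming from the choice $y_i=e-\rho+i$. Now apply Proposition \ref{prop:boards}.
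\end{proof}

\begin{example}
Let $d=(1,2)$, $r=(1)$ and $\nu=(1,1,1)$. The two tableaux have first rows $1$ and $2$, and they contribute $1+t$ and $1$. Hence $\sigma(D,\Delta)=(q-1)(q+2)$, the number of lines of $\Fq^3$ that are not eigenlines.
\end{example}

\section{Skew $q$-Whittaker functions and two-sided profiles}\label{sec:whittaker}
In this section we compare Proposition \ref{prop:boards} with the Pieri rule. For a board $B$ as above and $0\leq a\leq e$, put
\[
\theta_a(B)=\prod_{y=1}^e(1-q^{a+z_y-y+1}),\qquad \psi_a(B)=\frac{(-1)^{e-a}q^{\binom{e-a}{2}}}{(q;q)_a}\,\theta_a(B).
\]
The exponents in $\theta_a$ start at a nonnegative value and drop by at most one at each step. So $\theta_a(B)=0$ as soon as one of them is nonpositive. This happens, in particular, if $e-a>d_j$.

\begin{lemma}\label{lem:inversion}
For $0\leq a\leq e$,
\[
M_{e-a}(B)=\sum_{c=0}^a\frac{q^c}{(q;q)_c}\,\psi_{a-c}(B).
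\]
\end{lemma}
\begin{proof}
Adjoin $a$ full columns to $B$ and count the matrices of rank $e$, first row by row and then according to their rank on $B$. This gives a form of the factorization theorem of \cite{GR}:
\[
(-1)^eq^{\binom e2}\theta_a(B)=\sum_{c=0}^aM_{e-a+c}(B)\,q^{a(e-a+c)}\prod_{i=0}^{a-c-1}(q^a-q^i).
\]
The last product equals $(-1)^{a-c}q^{\binom{a-c}{2}}(q;q)_a/(q;q)_c$. Hence
\[
\psi_a(B)=\sum_{c=0}^a\frac{(-1)^cq^{\binom{c+1}{2}}}{(q;q)_c}M_{e-a+c}(B).
\]
By Euler's identities, the formal power series in $X$ with coefficients $(-1)^cq^{\binom{c+1}{2}}/(q;q)_c$ and $q^c/(q;q)_c$ are mutually inverse. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
We use the Pieri rule \cite[VI.(6.24)]{Mac} for the functions $P_\mu(x;t,0)$. It says that the coefficient of $W_\eta$ in $W_\zeta W_{(m)}$ vanishes unless $\eta/\zeta$ is a horizontal $m$-strip, in which case it equals
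\[
\qb{m}{\eta_1-\zeta_1,\eta_2-\zeta_2,\ldots}_t\ \prod_{j\geq1}\ \prod_{p=0}^{\eta_{j+1}-\zeta_{j+1}-1}(1-t^{\zeta_j-\zeta_{j+1}-p}).
\]

Let $\Delta$ be diagonal, so that $F_\Delta=\prod_iW_{(\nu_i)}$. Multiply $W_\gamma$ by $W_{(\nu_1)},W_{(\nu_2)},\ldots$ in turn. The coefficient of $W_\alpha$ is a sum over the semistandard tableaux $S$ of shape $D$. When the letter $w_y$ is added to row $j+1$, we have
\[
\zeta_j-\zeta_{j+1}-p=a_j+z_y-(y-1).
\]
Therefore
\[
\langle F_\Delta,\Wt_{\alpha/\gamma}\rangle=\sum_Ss_q(S)\prod_j\theta_{a_j}(B_j(S)).
\]
We may extend this sum to all row fillings. Indeed, a column violation $u_x\geq w_{a_j+x}$ makes the exponent at $y=a_j+x$ nonpositive. Thus
\[
\langle F_\Delta,\Psi_D\rangle=\sum_Ss_q(S)\prod_j\psi_{a_j}(B_j(S)).
\]
Proposition \ref{prop:boards} and Lemma \ref{lem:inversion} now give $\sigma(D,\Delta)=\langle F_\Delta,\Phi_D\rangle$.

This holds for every $\nu\vdash n$ and every $q\geq n$. So $\Phi_D$ and the function $G_D$ of Proposition \ref{prop:linear} have the same scalar product with each $\prod_iW_{(\nu_i)}$, identically in $t$. These products form a basis over $\mathbb Q(t)$, because they reduce to the $h_\nu$ at $t=0$. Hence $\Phi_D=G_D$.
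\end{proof}

The proof shows that $\sigma_{D\tau}:=\langle F_\tau,\Phi_D\rangle$ lies in $\ZZ[t]$. It also shows that an identity between symmetric functions over $\ZZ[t]$ can be checked by pairing with all $F_T$ over all $\Fq$. For instance, Lemma \ref{lem:basic} and \eqref{eq:coproduct} imply that $\Phi_D$ is invariant under rotation, and that $\Phi_{D_1}\Phi_{D_2}$ is again of the form $\Phi_D$. Since $\Phi_{(m)}=h_m$, we recover Theorem \ref{thm:Ram} for all $\mu$.

We turn to two-sided profiles. The profile and coprofile of a subspace satisfy $\mu_1+\lambda_1=n$ and $\mu_2=\lambda_2$, since $T$ induces an isomorphism $W/(W\cap T^{-1}W)\to(W+TW)/W$. For such a pair of partitions, let $D(\mu,\lambda)$ be the tight shape with rows
\[
\lambda_{\ell(\lambda)},\ldots,\lambda_3,\lambda_2,\ \mu_2,\mu_3,\ldots,\mu_{\ell(\mu)}.
\]

\begin{corollary}\label{cor:twosided}
Suppose that $\mu_1+\lambda_1=n$ and $\mu_2=\lambda_2$. For every $T$, the number of subspaces with profile $\mu$ and coprofile $\lambda$ is
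\[
\frac{(-1)^{\sum_{j\geq2}\mu_j+\sum_{j\geq3}\lambda_j}\ q^{\sum_{j\geq2}\binom{\mu_j}{2}+\sum_{j\geq3}\binom{\lambda_j}{2}}}{\prod_{j=2}^{\ell(\lambda)-1}(q;q)_{\lambda_j-\lambda_{j+1}}}\ \langle F_T,\Wt_{D(\mu,\lambda)}\,h_{n-|\mu|}\,h_{n-|\lambda|}\rangle,
\]
where $h_m=0$ for $m<0$.
\end{corollary}
\begin{proof}
Let $U_1$ be the largest invariant subspace of $W$, and let $U_2$ be the smallest invariant subspace containing $W$. Then $\dim U_1=n-|\lambda|$ and $\dim U_2=|\mu|$. The chain
\[
U_1\subseteq\cdots\subseteq W\cap T^{-1}W\subseteq W\subseteq W+TW\subseteq\cdots\subseteq U_2
\]
gives a flag of shape $D(\mu,\lambda)$ in $U_2/U_1$.

Conversely, $T_j$ is injective if and only if $V_{j-1}=V_j\cap T^{-1}V_j$, and it is surjective if and only if $V_{j+1}=V_j+TV_j$. So every flag of this shape in such a subquotient comes from a unique $W$. Now apply Theorem \ref{thm:formula} and \eqref{eq:coproduct}.
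\end{proof}

This number is $\sigma(D,T)$ for the shape obtained from $D(\mu,\lambda)$ by adding a top row of length $n-|\lambda|$ and a bottom row of length $n-|\mu|$, both with overlap zero. Theorems \ref{thm:diagonal} and \ref{thm:positive} therefore apply to it.

\begin{example}
For $n=6$ and $\mu=\lambda=(3,2,1)$, the count is $\frac{q}{1-q}\langle F_T,\Wt_{(2,2,2,1)/(1)}\rangle$.
\end{example}

\section{Extensions of flags}\label{sec:extensions}
In this section we assemble $T$-flags from flags in a subspace and in a quotient. Let $U$ be invariant and let $\bar V=V/U$. Choose a vector space splitting $V=U\oplus\bar V$ and write
\[
T=\begin{pmatrix}T'&A\\0&T''\end{pmatrix}.
\]
Every $T$-flag induces a $T'$-flag $U_j=V_j\cap U$ and a $T''$-flag $\bar V_j=(V_j+U)/U$. Fix such a pair, with shapes $D'=(d',r')$ and $D''=(d'',r'')$. Put
\[
H=\Hom(\bar V,U),\qquad H_i=\{X\in H:X\bar V_j\subseteq U_{j+i}\text{ for all }j\},
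\]
with $U_j=U$ for $j>\ell$. The flags in $V$ that induce the given pair are
\[
V^X_j=U_j+\{(Xv,v):v\in\bar V_j\},\qquad X\in H/H_0.
\]
Set $Y=A+T'X-XT''$. Then $T(Xv,v)=(XT''v,T''v)+(Yv,0)$, so $V^X_\bullet$ is a $T$-flag if and only if $Y\in H_1$. In that case the maps $T_j$ are block triangular, and
\begin{equation}\label{eq:ranks}
d=d'+d'',\qquad r_j=r'_j+r''_j+\rank Y_j,
\end{equation}
where $Y_j:\ker T''_j\to\coker T'_j$ is induced by $Y$. The maps $Y_j$ depend only on $X$ modulo $H_0$.

The number of $a\times b$ matrices of rank $c$ over $\Fq$ is the value at $t=q$ of
\[
\rk(a,b;c)=\qb{a}{c}_t\qb{b}{c}_t\prod_{i=0}^{c-1}(t^c-t^i)\in\PP,
\]
which we take to be zero for $c<0$. If $d=d'+d''$, define
\[
E(D',D'';D)=\prod_{j<\ell}t^{d''_jd'_{j+1}-(d''_j-r''_j)a'_j}\rk(a'_j,d''_j-r''_j;r_j-r'_j-r''_j)\in\PP.
\]
Otherwise put $E(D',D'';D)=0$.

\begin{lemma}\label{lem:uniform}
Let $\XX$ be a subspace of $H$ that contains $H_0$ and has codimension $c$. Suppose that the map $X\mapsto T'X-XT''$ from $\XX$ to $H/H_0$ is surjective. Then the polynomial $t^{-c}E(D',D'';D)$ lies in $\PP$, and its value at $q$ is the number of $T$-flags $V^X_\bullet$ of shape $D$ with $X\in\XX$.

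For $\XX=H$ the hypothesis holds in each of the following cases:
\begin{enumerate}
\item[(a)] the characteristic polynomials of $T'$ and $T''$ are coprime;
\item[(b)] $U_1$ generates $U$ as an $\Fq[T]$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
Each class in $H/H_0$ is the class of $Y$ for exactly $q^{-c}|H_0|$ elements $X\in\XX$. The map $H_1/H_0\to\bigoplus_j\Hom(\ker T''_j,\coker T'_j)$ is surjective. Hence every tuple $(Y_j)$ comes from exactly $q^\epsilon$ flags, where
\[
\epsilon=\sum_j\big(d''_jd'_{j+1}-(d''_j-r''_j)a'_j\big)-c.
\]
Since $q^\epsilon$ is an integer, $\epsilon\geq0$. The first assertion now follows from \eqref{eq:ranks}.

Identify the dual of $H$ with $\Hom(U,\bar V)$ by the trace. The hypothesis then says that there is no nonzero $\xi:U\to\bar V$ such that
\begin{equation}\label{eq:obstruction}
\xi U_j\subseteq\bar V_{j-1}\ \text{ for all }j,\qquad \xi T'-T''\xi\in\XX^\perp.
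\end{equation}
For $\XX=H$, such a map $\xi$ is a module homomorphism that kills $U_1$. It vanishes in both cases.
\end{proof}

Case (a) gives, for any two types $\tau'$ and $\tau''$,
\begin{equation}\label{eq:coprime}
\sigma_{D,\tau'\cup\tau''}=\sum_{D',D''}E(D',D'';D)\,\sigma_{D'\tau'}\,\sigma_{D''\tau''}.
\end{equation}
To use case (b), we must count the flags that lie over a given generating subspace.

\begin{lemma}\label{lem:over}
Suppose that $W$ generates $V\neq0$ and has profile $\mu$.
\begin{enumerate}
\item If $\dim W=1$, then the number of $T$-flags of shape $D$ with $W\subseteq V_1$ is $\pi_D(q)$.
\item The number of $T$-flags of shape $D$ with $V_1=W$ is $L_{\mu D}(q)$, for a polynomial $L_{\mu D}\in\PP$ that depends only on $\mu$ and $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding a linear map $\Theta:V\to W$ to $T$ changes neither the set of $T$-flags with $W\subseteq V_1$ nor their shapes. By Brunovsk\'y's normal form \cite{Br}, we can choose $\Theta$ so that $T+\Theta$ is nilpotent, with Jordan blocks of sizes $\mu'_1,\mu'_2,\ldots$ generated by the members of a basis of $W$.

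We recall the argument, which works over any field. The map induced by $T^p$ from $W$ to $(W+\cdots+T^pW)/(W+\cdots+T^{p-1}W)$ is onto. Take a basis $(w_i)$ of $W$ adapted to the kernels of these maps. Then there are relations
\[
T^{\mu'_i}w_i+\sum_{p=1}^{\mu'_i}T^{\mu'_i-p}w_{ip}=0,\qquad w_{ip}\in W.
\]
Put $v_{i0}=w_i$ and $v_{ip}=Tv_{i,p-1}+w_{ip}$. The vectors $v_{ip}$ with $p<\mu'_i$ form a basis of $V$, and $v_{i,\mu_i'}=0$. It suffices to set $\Theta v_{i,p-1}=w_{ip}$.

So both counts depend only on $\mu$, $D$ and $q$. For (1) we may therefore take $T$ to be simple. Its centralizer is then transitive on the $[n]_q$ lines of $V$, and (1) follows from Theorem \ref{thm:CT}.

We prove (2) by induction on $\mu_1$. The case $\mu_1=1$ is contained in (1). For $\mu_1>1$, take $T$ to be in the nilpotent form above. Let $U$ be a smallest Jordan block, of size $m$ and with generator $v\in W$. Let $\bar V$ be the sum of the other blocks, and write $W=\langle v\rangle\oplus\bar W$ with $\bar W\subseteq\bar V$. Then $V^X_1=W$ if and only if $U_1=\langle v\rangle$, $\bar V_1=\bar W$ and $X$ lies in
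\[
\XX=\{X\in H:X\bar W\subseteq\langle v\rangle\}.
\]
This space contains $H_0$ and has codimension $(m-1)(\mu_1-1)$.

Suppose that $\xi$ satisfies \eqref{eq:obstruction}. Every member of $\XX^\perp$ has its image in $\bar W$, so $u_p=(\xi T'-T''\xi)(T')^pv$ lies in $\bar W$. Since $\xi v=0$, we have
\[
\xi(T')^iv=\sum_{p<i}(T'')^{i-1-p}u_p.
\]
The left side vanishes for $i=m$. Every block of $\bar V$ has size at least $m$, so this forces $u_0=\cdots=u_{m-1}=0$. Thus $\xi=0$, and Lemma \ref{lem:uniform} applies. It gives the count
\[
L_{\mu D}=\sum_{D',D''}L_{(1^m)D'}\,L_{\bar\mu D''}\,t^{-(m-1)(\mu_1-1)}E(D',D'';D),
\]
where $\bar\mu$ is the profile of $\bar W$. If a term is nonzero, then flags of shapes $D'$ and $D''$ with the required first members exist. That term therefore lies in $\PP$, by induction and Lemma \ref{lem:uniform}.
\end{proof}

\begin{proposition}\label{prop:recursions}
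If $d_1>0$, then
\begin{align}
\Phi_D&=\sum_{\mu,D',D''}L_{\mu D'}\,E(D',D'';D)\,\Phi_\mu\,\Phi_{D''},\label{eq:rec1}\\
[d_1]_t\,\Phi_D&=\sum_{D',D''}\pi_{D'}\,E(D',D'';D)\,\Phi_{(1^{|D'|})}\,\Phi_{D''}.\label{eq:rec2}
\end{align}
In \eqref{eq:rec1} we require $|\mu|=|D'|$ and $\mu_1=d'_1=d_1$. In \eqref{eq:rec2} we require $d'_1>0$.
\end{proposition}
\begin{proof}
For \eqref{eq:rec1}, classify the $T$-flags of shape $D$ by the invariant subspace $U$ that $V_1$ generates and by the profile $\mu$ of $V_1$. For \eqref{eq:rec2}, count the pairs formed by such a flag and a line in $V_1$, and classify them by the invariant subspace $U$ that the line generates.

In both cases $U_1$ generates $U$, so Lemma \ref{lem:uniform}(b) applies. The flags in $U$ are counted by Lemma \ref{lem:over}, and the sum over $U$ is given by \eqref{eq:coproduct}.
\end{proof}

A flag of rectangular shape $(m^k)$ is the same thing as a \emph{splitting subspace}, that is, an $m$-dimensional subspace $W$ with $V=W\oplus TW\oplus\cdots\oplus T^{k-1}W$. The next theorem reduces all shapes to these.

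\begin{theorem}\label{thm:rectangles}
Every $\Phi_D$ is a linear combination, with coefficients in $\PP$, of products of functions $\Phi_{(m^k)}$.
\end{theorem}
\begin{proof}
Delete any empty rows at the top, and induct on the pair $(|D|,d_1)$, ordered lexicographically. In \eqref{eq:rec1}, the terms with $|\mu|<|D|$ are covered by induction. The other terms are multiples of functions $\Phi_\mu$ with $|\mu|=|D|$ and $\mu_1=d_1$. If such a $\mu$ is not a rectangle, then its last row is shorter than $d_1$. Rotating $\mu$ does not change $\Phi_\mu$, and the induction hypothesis applies to the rotated shape.
\end{proof}

\section{Positivity}\label{sec:positivity}
In this section we prove Theorem \ref{thm:positive}. By \eqref{eq:coprime}, we may concentrate on primary types $(s,\kappa)$.

\begin{proposition}\label{prop:nilpotent}
If $\tau=\{(1,\kappa)\}$, then $\sigma_{D\tau}\in\PP$ for every $D$.
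\end{proposition}
\begin{proof}
Let $T$ be nilpotent with Jordan type $\kappa$. We prove a finer statement by induction on $n$. The number of $T$-flags of shape $D$ whose image in $V/TV$ has prescribed steps $g=(g_1,\ldots,g_\ell)$ is given by a polynomial in $\PP$ that depends only on $\kappa$, $D$ and $g$. The case $n=0$ is trivial.

Use the notation of Section \ref{sec:extensions} with $U=TV$, so that $T''=0$. Put $Z=U/TU$. The block $A$ induces a surjection $\varphi:\bar V\to Z$. Fix a $T'$-flag $U_\bullet$ of shape $D'$ whose image $Z_\bullet$ in $Z$ has steps $g'$. By induction, it suffices to show that the number of its extensions with data $D$ and $g$ is given by a polynomial in $\PP$ that depends only on $D,g,D',g'$.

First fix a flag $\bar V_\bullet$ with steps $g$. As $X$ runs over $H$, the map $Y=A+T'X$ runs over all lifts of $\varphi$ to $U$, and each lift occurs $|\Hom(\bar V,Z)|$ times. Some lift lies in $H_1$ if and only if
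\begin{equation}\label{eq:compatible}
\varphi\bar V_j\subseteq Z_{j+1}\quad\text{for all }j<\ell.
\end{equation}
Assume this, and let $\rho_j$ be the rank of the induced map $\varphi_j:\bar V_j/\bar V_{j-1}\to Z_{j+1}/Z_j$.

The lifts in $H_1$ form a coset of $H_1\cap\Hom(\bar V,TU)$. The natural surjection $\coker T'_j\to Z_{j+1}/Z_j$ has as its kernel the image of $TU\cap U_{j+1}$, which has dimension $k_j=a'_j-g'_{j+1}$. Consequently the tuples $(Y_j)$ that occur are exactly the lifts of $(\varphi_j)$ along these surjections. Each of them comes from
\[
\frac{|\Hom(\bar V,Z)|\cdot|H_1\cap\Hom(\bar V,TU)|}{|H_0|\,\prod_jq^{g_jk_j}}
\]
flags. This number is a power of $q$ whose exponent depends only on $g,D',g'$. The exponent is nonnegative because the number is an integer. By \eqref{eq:ranks}, we need the lifts $Y_j$ of rank $r_j-r'_j$. These are counted by
\[
t^{\rho_jk_j}\rk(k_j,g_j-\rho_j;r_j-r'_j-\rho_j)\in\PP.
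\]

It remains to count the flags $\bar V_\bullet$ that satisfy \eqref{eq:compatible} and have given $\rho_j$. With $P_j=\varphi^{-1}Z_j$, the conditions read
\[
\bar V_j\subseteq P_{j+1},\qquad \dim(\bar V_j+P_j)/P_j=\rho_j.
\]
They define a union of Schubert cells with respect to any complete flag that refines $P_\bullet$. Which cells occur depends only on $g$, $g'$ and $\rho$, so this last count is given by a polynomial in $\NN[t]$.
\end{proof}

\begin{proposition}\label{prop:semisimple}
If $\tau=\{(s,(1^c))\}$, then $\sigma_{D\tau}\in\PP$ for every $D$.
\end{proposition}
\begin{proof}
Write $\tau_c$ for this type and induct on $c$. Here $V$ is a vector space of dimension $c$ over $\mathbb F_{q^s}$, and the invariant subspaces are its $\mathbb F_{q^s}$-subspaces. So \eqref{eq:coproduct} becomes
\[
\langle F_{\tau_c},GG'\rangle=\sum_i\qb{c}{i}_{t^s}\langle F_{\tau_i},G\rangle\langle F_{\tau_{c-i}},G'\rangle.
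\]
By Theorem \ref{thm:rectangles} and the induction hypothesis, we only need to treat a single rectangle $D=(m^k)$ with $mk=n$.

Every line of $V$ generates an invariant subspace of dimension $s$, and the quotient has type $\tau_{c-1}$. Hence \eqref{eq:rec2} gives
\[
[m]_t\,\sigma_{D\tau_c}=[n]_t\sum_{|D'|=s}\ \sum_{D''}\pi_{D'}\,E(D',D'';D)\,\sigma_{D''\tau_{c-1}}.
\]
The double sum lies in $\PP$, and $[n]_t/[m]_t=[k]_{t^m}\in\NN[t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
(1) Proposition \ref{prop:semisimple} and \eqref{eq:coprime} settle all semisimple types. Now let $\tau=\{(s,(c))\}$. Then
\[
F_\tau=h_c(x_1^s,x_2^s,\ldots)=\sum_{\eta\vdash c}z_\eta^{-1}\,p_{s\eta_1}p_{s\eta_2}\cdots,
\]
where $z_\eta$ is the order of the centralizer of a permutation of cycle type $\eta$. Each product of power sums here is $F_{\tau'}$ for the semisimple type $\tau'=\{(s\eta_i,(1))\}$. Thus $\sigma_{D\tau}$ is a convex combination of members of $\PP$. It lies in $\ZZ[t]$, and hence in $\PP$. Together with Proposition \ref{prop:nilpotent} and \eqref{eq:coprime}, this proves (1).

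(2) For a composition $\beta$, put $C_\beta=\prod_i\Phi_{(1^{\beta_i})}$. In every nonzero term of \eqref{eq:rec2} we have $d''\leq d$ and $d''_1<d_1$. So induction on $|D|$ gives
\begin{equation}\label{eq:cyclic}
[d_1]_t!\cdots[d_\ell]_t!\,\Phi_D=\sum_\beta\Pi_{D\beta}\,C_\beta,\qquad\Pi_{D\beta}\in\PP.
\end{equation}
By \eqref{eq:coproduct}, $\langle F_T,C_\beta\rangle$ counts the chains of invariant subspaces with quotients of dimensions $\beta_1,\beta_2,\ldots$, together with a generating line in each quotient.

Let $T$ be primary of type $(s,\kappa)$, belonging to the polynomial $f$. Since $\Fq[x]/(f^m)\cong\mathbb F_{q^s}[u]/(u^m)$, we may view $V$ as the module of a nilpotent operator of Jordan type $\kappa$ over $\mathbb F_{q^s}$. Each $\mathbb F_{q^s}$-line contains $[s]_q$ lines over $\Fq$. So $\langle F_\tau,C_\beta\rangle$ vanishes unless $s$ divides every $\beta_i$, and then
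\[
\langle F_\tau,C_\beta\rangle=[s]_t^{\ell(\beta)}\,\langle\widetilde H_\kappa,C_{\beta/s}\rangle\big|_{t\mapsto t^s}.
\]
The product $C_{\beta/s}$ is the function $\Phi$ of a disjoint union of columns. The right side therefore lies in $\PP$, by Proposition \ref{prop:nilpotent} and because $t^s-1\in\PP$.

This proves (2) for primary types. The general case follows from \eqref{eq:coprime}, since each $[d_j]_t!/([d'_j]_t!\,[d''_j]_t!)$ lies in $\NN[t]$.
\end{proof}

Part (2) shows that the existence of a flag of given shape depends only on the type of $T$, and not on the size of the field. For triangularizable operators we can say exactly which shapes occur. For straight shapes the criterion below is a case of Rosenbrock's theorem \cite{Ro}.

\begin{corollary}
Let $T$ be triangularizable, and let $\nu$ be the partition whose parts are the column lengths of the Jordan types $\kappa^i$ of all its eigenvalues. A $T$-flag of shape $D$ exists if and only if $K_{D\nu}>0$.
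\end{corollary}
\begin{proof}
By \eqref{eq:cyclic}, $\sigma_{D\tau}\neq0$ if and only if, for some $\beta$ with $\Pi_{D\beta}\neq0$, there is a chain of invariant subspaces with cyclic quotients of dimensions $\beta_1,\beta_2,\ldots$.

A nilpotent module of type $\kappa$ has a cyclic submodule with quotient of type $\bar\kappa$ if and only if $\kappa/\bar\kappa$ is a horizontal strip \cite[Sec.\ II.4]{Mac}. So the chain exists if and only if $x^\beta$ occurs in the product of Schur functions $\prod_is_{\kappa^i}$. This happens if and only if the decreasing rearrangement of $\beta$ is dominated by $\sum_i\kappa^i=\nu'$.

The condition depends only on $\nu$. We may therefore replace $\tau$ by the diagonal type with multiplicities $\nu$, and apply Theorem \ref{thm:diagonal}.
\end{proof}

\begin{example}\label{eg:negative}
Suppose that $n=2m$ and that $T$ has $X_j$ invariant subspaces of dimension $j$. Prasad and Ram \cite{PR} proved that
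\[
\sigma((m,m),T)=q^{\binom m2}\sum_j(-1)^jX_j\,q^{\binom{m-j+1}{2}}.
\]
If $T$ is cyclic and its characteristic polynomial is the square of an irreducible cubic, this gives $\sigma((3,3),T)=q^9+q^6-q^3$. This polynomial is not divisible by $q-1$ and has a negative coefficient. So the factorization of Theorem \ref{thm:RS} does not extend to all operators, even if its exponents are allowed to change.
\end{example}

We end with the question that Theorem \ref{thm:positive} leaves open.

\begin{problem}\label{prob:open}
Does $\sigma_{D\tau}$ lie in $\NN[t-1]$ for every shape and every type?
\end{problem}

Hall polynomials lie in $\NN[t-1]$ by a theorem of Maley \cite{Mal}. In view of \eqref{eq:coproduct}, \eqref{eq:coprime} and Theorem \ref{thm:rectangles}, it would therefore suffice to treat the splitting subspaces of primary operators. The first types not covered here are $\{(s,(2,1))\}$ with $s\geq2$.

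\end{document}
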